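\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restated}{Theorem~\ref{thm:main} (restated)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\hh}{\mathcal{H}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\hhtw}{\mathbf{tw}_{\hh}}
\newcommand{\hhdel}{\textsc{$\hh$-deletion}}
\newcommand{\sm}{\setminus}
\newcommand{\mainstatement}{%
Suppose that $\hh$ is hereditary and union-closed, and that an oracle for \hhdel{} is available. Given a graph $G$ with $n$ vertices and $m$ edges and an integer $k\ge 0$, one can either find a tree $\hh$-decomposition of $G$ with width at most $3k+2$ and at most $2n+2$ nodes, or determine that $\hhtw(G)>k$. This takes $\Oh(8^k\cdot kn(n+m))$ time, polynomial space, and $\Oh(6.75^k n)$ oracle calls, each on an induced subgraph of $G$ with parameter $k+1$.}

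\title{A Simple 3-Approximation for $\hh$-Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\hh$-treewidth of a graph measures how well it can be decomposed along small separators when pieces from a graph class $\hh$ are free of charge. For hereditary and union-closed $\hh$, Jansen, de Kroon, and W\l{}odarczyk showed how to 5-approximate this parameter in time $\Oh(8^k\cdot kn(n+m))$, given an oracle for \hhdel{} parameterized by solution size.

We give a short proof of their theorem that relies only on Menger's theorem and its algorithmic form. It consists of two lemmas and one loop over the vertices. A single operation, the contraction of disjoint paths onto a minimum separator, serves both to split a bag and to create a base component. With the same running time, the approximation factor drops from 5 to 3 and the parameter passed to the oracle drops from $2k+2$ to $k+1$.
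\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Background and motivation.}
Many graph problems are tractable both on graphs of small treewidth and on graphs that are a few vertex deletions away from a well-behaved class $\hh$. Eiben, Ganian, Hamm, and Kwon~\cite{EGHK19} combined these two settings in the notion of $\hh$-treewidth, denoted $\hhtw$. It is defined by tree decompositions in which every leaf may hold an arbitrarily large graph from $\hh$ that does not count towards the width.

To exploit the parameter, one usually has to find such a decomposition first. Early general results gave either approximations of width polynomial in the optimum~\cite{JKW21} or non-uniform exact algorithms~\cite{AKL22}. Jansen, de Kroon, and W\l{}odarczyk then obtained a constant factor by a reduction to \hhdel{}, the problem of deleting few vertices to reach $\hh$.

\begin{theorem}[{\cite[Theorem 1]{JKW23}}]\label{thm:old}
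Suppose that $\hh$ is hereditary and union-closed, and that an oracle for \hhdel{} is available. Given a graph $G$ with $n$ vertices and $m$ edges and an integer $k$, one can either find a tree $\hh$-decomposition of $G$ with width at most $5k+5$ and $\Oh(n)$ nodes, or determine that $\hhtw(G)>k$. This takes $\Oh(8^k\cdot kn(n+m))$ time, polynomial space, and $\Oh(8^k n)$ oracle calls, each on an induced subgraph of $G$ with parameter $2k+2$.
\end{theorem}

Their proof, the only one we know of, extends the recursion of Robertson and Seymour~\cite{RS95}. It keeps a boundary $S$ of $3k+4$ vertices and an $\hh$-deletion set $X$, and it never revises a bag. Whenever it cuts the graph, the separator has to share a bag with $S$ and must therefore be small. For this reason the algorithm searches through the $(2k+3)$-element subsets of $S$, each with its own flow to $X$ and its own attempt to improve $X$.

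\paragraph{Our contribution: a simpler proof.}
The argument becomes shorter when earlier bags may be revised, and it then gives more.

\begin{theorem}\label{thm:main}
\mainstatement
\end{theorem}

A call with parameter $k+1$ can be answered by a call with parameter $2k+2$, so Theorem~\ref{thm:main} contains Theorem~\ref{thm:old}.

We maintain a tree decomposition of the whole graph in which some vertices are not counted. Initially no vertex is counted, and we start counting them one at a time. When the set $S$ of counted vertices in some bag reaches size $3k+4$, we ask whether $S$ is well-linked, and whether all of $S$ can be joined to $X$ by disjoint paths. If both answers are positive and $\hhtw(G)\le k$, the oracle finds a smaller deletion set (Lemma~\ref{lem:improve}). A negative answer to either question comes with a minimum separation. Contracting disjoint paths onto its separator shrinks $S$ without adding to the count of any other bag (Lemma~\ref{lem:shrink}). In the case of the second question, one side of the separation avoids $X$ and simply stops being counted, even if it overlaps bags that were built earlier.

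Since $S$ and the separator never share a bag, any separator smaller than $S$ will do, and one flow from $S$ to $X$ replaces the flows from all its subsets. The recursion disappears, along with its boundary conditions and the analysis of its recursion tree. The three lemmas of~\cite[Section 3]{JKW23}, on redundancy, on balanced separations, and on the subroutine with four outcomes, give way to Lemma~\ref{lem:improve} and the two questions above. In exchange we need Lemma~\ref{lem:shrink} and a routine pruning of the tree.

\paragraph{Relation to earlier work.}
From~\cite{JKW23} we take the idea of maintaining a deletion set and improving it at the ends of disjoint paths. The underlying exchange argument already occurs in~\cite{AKL22,JKW21}, and the counting in Lemma~\ref{lem:improve} is the standard bound on well-linked sets in graphs of small treewidth (cf.~\cite{HW17,RS95}). Splitting a tree decomposition along a minimum separator goes back to Thomas~\cite{Thomas90} and to Bellenbaum and Diestel~\cite{BD02}. Korhonen~\cite{Korhonen21} observed that it gives a 3-approximation for treewidth and refined it to a 2-approximation. Lemma~\ref{lem:shrink} is a version of the pulling lemma of Korhonen and Lokshtanov~\cite{KL23}. Our outer loop is in the spirit of iterative compression~\cite{RSV04}.

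The conclusion of~\cite{JKW23} suggests that splitting large bags might lower the approximation factor, at the price of a larger base of the exponent. What we add is that the same operation also creates the base components. This simplifies the proof, and the base of the exponent stays the same.

\paragraph{Organization.}
Section~\ref{sec:prelims} fixes the notation and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:applications} gives running times for two concrete classes, and Section~\ref{sec:conclusion} contains closing remarks.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Graphs and graph classes.}
All graphs are finite, simple, and undirected. For $C\subseteq V(G)$, the set $N(C)$ consists of the vertices outside $C$ with a neighbor in $C$. Throughout, $\hh$ is a non-empty graph class that is \emph{hereditary} (closed under induced subgraphs) and \emph{union-closed} (closed under disjoint unions). In particular, it contains the graph with no vertices. An \emph{$\hh$-deletion set} of $G$ is a set $X\subseteq V(G)$ with $G-X\in\hh$. On a graph and a parameter $s$, the oracle for \hhdel{} returns a smallest $\hh$-deletion set if there is one of size at most $s$, and fails otherwise. In running times, a factor $k$ stands for $\max(k,1)$.

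\paragraph{Separators.}
A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\sm B$ and $B\sm A$. Its \emph{order} is $|A\cap B|$, and it is a \emph{$(P,Q)$-separation} if $P\subseteq A$ and $Q\subseteq B$. A \emph{$(P,Q)$-path} starts in $P$ and ends in $Q$; it may consist of a single vertex. We write $\lambda(P,Q)$ for the largest number of vertex-disjoint $(P,Q)$-paths in $G$.

\begin{theorem}[{Menger, Ford--Fulkerson; see~\cite[\S 9.2]{Schrijver03}}]\label{thm:menger}
The minimum order of a $(P,Q)$-separation equals $\lambda(P,Q)$. Such a minimum separation and $\lambda(P,Q)$ disjoint $(P,Q)$-paths can be found in time $\Oh((|P|+1)(n+m))$.
\end{theorem}

A set $S\subseteq V(G)$ is \emph{well-linked} if $\lambda(P,Q)=\min(|P|,|Q|)$ for every partition of $S$ into two sets $P$ and $Q$.

\paragraph{$\hh$-treewidth.}
A \emph{tree decomposition} $(T,\chi)$ of $G$ assigns a bag $\chi(t)\subseteq V(G)$ to every node $t$ of a tree $T$. Each edge must lie within some bag, and for each vertex the nodes whose bags contain it must form a non-empty subtree. It follows that the nodes whose bags meet a given path also form a subtree.

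\begin{definition}\label{def:draft}
A \emph{draft} of $G$ is a triple $(T,\chi,L)$, where $(T,\chi)$ is a tree decomposition of $G$ and $L\subseteq V(G)$ is a set of vertices that each occur in only one bag. The \emph{core} of a node $t$ is $\chi(t)\sm L$.

A draft with a rooted tree is a \emph{tree $\hh$-decomposition} if the vertices of $L$ occur only in leaves (nodes without children) and $G[\chi(t)\cap L]\in\hh$ for all $t$. Its \emph{width} is $\max(0,c-1)$, where $c$ is the largest size of a core. The least width of a tree $\hh$-decomposition of $G$ is $\hhtw(G)$.
\end{definition}

\begin{observation}\label{obs:glue}
Let $(A,B)$ be a separation of $G$. Take drafts of $G[A]$ and $G[B]$, and in each a node whose core contains $A\cap B$. Joining these two nodes by an edge and uniting the two sets $L$ gives a draft of $G$ in which every node keeps its core.
\end{observation}

Indeed, every edge of $G$ lies within $A$ or within $B$, and the only vertices that occur in both drafts are those of $A\cap B$. We call this \emph{gluing} the two drafts.

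\section{Approximating \texorpdfstring{$\hh$}{H}-treewidth}\label{sec:proof}

We fix $G$ and $k$ and put $\ell=k+1$. We first show how to improve a deletion set and how to shrink a core, and then give the algorithm.

\subsection{Well-linked sets and deletion sets}

\begin{lemma}\label{lem:improve}
Let $X$ be an $\hh$-deletion set of $G$ and let $S$ be a well-linked set of size $3\ell+1$. Suppose there are $3\ell+1$ disjoint $(S,X)$-paths, and let $X'\subseteq X$ be the set of their last vertices. If $\hhtw(G)\le k$, then for some $Z\subseteq X'$ of size $\ell+1$ the graph $G-(X\sm Z)$ has an $\hh$-deletion set of size at most $\ell$.
\end{lemma}

\begin{proof}
Take a tree $\hh$-decomposition $(T,\chi,L)$ of width at most $k$. By duplicating non-leaf nodes, we may assume that each node has at most two children. Let $t$ be a deepest node such that the union $W$ of the bags of $t$ and its descendants contains at least $\ell+1$ vertices of $S$. Let $R$ be the core of $t$ and let $C=W\sm R$. Then $|R|\le\ell$. The vertices of $C$ occur only in bags of $t$ and its descendants, so $N(C)\subseteq R$.

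We claim that $|S\cap C|\ge 2\ell+1$. Otherwise we can choose $P$ with $S\cap C\subseteq P\subseteq S\cap W$ and $\ell+1\le|P|\le 2\ell$. Both $P$ and $S\sm P$ then have more than $\ell$ vertices, while $(W,V(G)\sm C)$ is a $(P,S\sm P)$-separation of order at most $\ell$. This is impossible, as $S$ is well-linked.

If $t$ were not a leaf, then $C$ would be covered by the bags of at most two subtrees below $t$, and the choice of $t$ would give $|S\cap C|\le 2\ell$. Hence $t$ is a leaf and $G[C]=G[\chi(t)\cap L]\in\hh$.

At least $2\ell+1$ of the paths start in $C$ and at most $\ell$ meet $R$, so some $\ell+1$ of them stay in $C$. Let $Z\subseteq C$ consist of their last vertices. The graph $G-((X\sm Z)\cup R)$ has no edge between $C$ and its other vertices, and those other vertices avoid $X$. It is thus a disjoint union of induced subgraphs of $G[C]$ and $G-X$, and belongs to $\hh$. So $R\sm(X\sm Z)$ is the required deletion set.
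\end{proof}

\subsection{The shrinking operation}

The next lemma does not involve $\hh$. It restricts a draft to one side of a minimum separation.

\begin{lemma}\label{lem:shrink}
Let $(T,\chi,L)$ be a draft of $G$ and let $r$ be a node with core $S$. Let $P\subseteq S$ and $Q\subseteq V(G)$ satisfy $\lambda(P,Q)<|P|$, and let $(A,B)$ be a minimum $(P,Q)$-separation. Then $G[B]$ has a draft $(T,\chi',L\sm A)$ in which no core is larger than before, and the core of $r$ contains $A\cap B$ and is smaller than $S$.
\end{lemma}

\begin{proof}
Put $U=A\cap B$. By Theorem~\ref{thm:menger} there are $|U|$ disjoint $(P,Q)$-paths, and each contains exactly one vertex of $U$. Their initial segments are disjoint paths $\Pi_u$ in $G[A]$, one for each $u\in U$, where $\Pi_u$ runs from $P$ to $u$. We contract each $\Pi_u$ onto $u$ and discard the rest of $A$:
\[
\chi'(t)=(\chi(t)\sm A)\cup\{u\in U : \Pi_u\text{ meets }\chi(t)\}.
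\]
Each vertex of $B\sm A$ stays in the same bags. Each $u\in U$ now occupies the subtree of nodes whose bags meet $\Pi_u$, which includes the nodes it occupied before. Hence $(T,\chi',L\sm A)$ is a draft of $G[B]$.

Suppose that $\Pi_u$ meets $\chi(t)$, and let $v$ be its first vertex in $\chi(t)$. Then $v\notin L$, because $\Pi_u$ starts outside $L$ and a vertex of $\chi(t)\cap L$ has all its neighbors in $\chi(t)$. So every $u\in U$ in the new core of $t$ replaces a vertex of the old core that lies on $\Pi_u\subseteq A$. As the paths are disjoint, no core grows. Finally, every $\Pi_u$ starts in $S$, so the new core of $r$ is $(S\sm A)\cup U$. Its size is at most $|S|-|P|+|U|<|S|$.
\end{proof}

Given the paths, $\chi'$ is computed by labeling the vertices of each $\Pi_u$ with $u$ and scanning every bag once.

\subsection{The decomposition algorithm}

\begin{restated}
\mainstatement
\end{restated}

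\begin{proof}
Write $V(G)=\{v_1,\dots,v_n\}$ and $V_i=\{v_1,\dots,v_i\}$. We maintain an $\hh$-deletion set $X$ and a draft $(T,\chi,L)$ of $G$. The algorithm has $n$ rounds, and after round $i$ the following hold:
\begin{enumerate}
\item[(a)] every core has at most $3\ell$ vertices;
\item[(b)] $G[L\cap V_i]\in\hh$;
\item[(c)] $T$ has at most $n+1$ nodes.
\end{enumerate}
We start with a single bag $V(G)$ and with $L=X=V(G)$, which satisfies (a)--(c) for $i=0$.

Round $i$ begins by removing $v_i$ from $L$, if it is there. This establishes (b) and enlarges at most one core, by one vertex. If (a) still holds, the round is over. Otherwise exactly one node $r$ violates (a), and its core $S$ has size $3\ell+1$. We test whether $S$ is well-linked by trying all its partitions.

\begin{enumerate}
\item \emph{$S$ is not well-linked.} Take a partition $(P,Q)$ of $S$ with $\lambda(P,Q)<\min(|P|,|Q|)$ and a minimum $(P,Q)$-separation $(A,B)$. Lemma~\ref{lem:shrink} gives a draft of $G[B]$ and, with the roles of $P$ and $Q$ exchanged, a draft of $G[A]$. Glue them at the two copies of $r$.

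\item \emph{$S$ is well-linked.} As long as $\lambda(S,X)=|S|$, do the following. Find $|S|$ disjoint $(S,X)$-paths and let $X'$ be the set of their last vertices. For each $Z\subseteq X'$ of size $\ell+1$, call the oracle on $G-(X\sm Z)$ with parameter $\ell$. If all calls fail, report that $\hhtw(G)>k$ and stop. Otherwise take one successful $Z$, with answer $Y$, and replace $X$ by the smaller $\hh$-deletion set $(X\sm Z)\cup Y$.

Once $\lambda(S,X)<|S|$, take a minimum $(S,X)$-separation $(A,B)$. Lemma~\ref{lem:shrink}, with $P=S$ and $Q=X$, gives a draft of $G[B]$. Glue it at $r$ to the draft of $G[A]$ that has the single bag $A$ with core $A\cap B$.
\end{enumerate}

In both cases we end the round by pruning the tree. Root it anywhere, and contract into its parent every node whose bag is contained in the parent's bag, keeping the bag of the parent. The result is again a draft, and the surviving nodes keep their cores.

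After round $n$, give every node $t$ a new child with bag $\chi(t)$, and replace the bag of $t$ itself by its core. Output this decomposition together with $L$.

\paragraph{Correctness.}
A report that $\hhtw(G)>k$ is correct by Lemma~\ref{lem:improve}. Next we check the invariants. In both cases (a) follows from Lemma~\ref{lem:shrink} and Observation~\ref{obs:glue}; the additional core in Case~2 has size $\lambda(S,X)\le 3\ell$.

In Case~1 the set $L$ only loses vertices, so (b) persists. In Case~2 it becomes $(L\sm A)\cup(A\sm B)$. There is no edge between these two parts, and $G[A\sm B]\in\hh$ because $X\subseteq B$. As $\hh$ is hereditary and union-closed, (b) persists here too.

Every non-root node that survives pruning is the topmost node containing some vertex of $G$. This gives (c).

After round $n$ we have $G[L]\in\hh$ by (b), and the last step moves the vertices of $L$ into leaves. So the output is a tree $\hh$-decomposition. By (a) and (c), it has width at most $3\ell-1=3k+2$ and at most $2n+2$ nodes.

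\paragraph{Running time and oracle calls.}
The test for well-linkedness uses $2^{3\ell+1}=\Oh(8^k)$ flow computations per round, each taking time $\Oh(k(n+m))$. The bags have total size $\Oh(kn)$, so shrinking, gluing, and pruning take time $\Oh(kn)$ per round.

Each pass through the loop of Case~2 either decreases $|X|$ or stops the algorithm, and $X$ never grows. Hence there are at most $n+1$ passes in the entire run. A pass needs one flow computation and at most
\[
\binom{3\ell+1}{\ell+1}\le 3\binom{3\ell}{\ell}\le 3\cdot(27/4)^{\ell}=\Oh(6.75^k)
\]
oracle calls, each prepared in time $\Oh(n+m)$. The claimed bounds on time and calls follow. Subsets are enumerated one at a time, so the space is polynomial.
\end{proof}

\section{Applications}\label{sec:applications}

The oracle is typically exponential in its parameter, so halving that parameter speeds up the resulting algorithms.

\begin{corollary}
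One can find a tree $\hh$-decomposition of width at most $3k+2$, or determine that $\hhtw(G)>k$, in time
\begin{itemize}
\item $\Oh(20.25^k\cdot kn^2(n+m))$ when $\hh$ is the class of bipartite graphs;
\item $\Oh(54^k\cdot n(n+m))$ when $\hh$ is the class of interval graphs.
\end{itemize}
\end{corollary}

\begin{proof}
With parameter $s$, \hhdel{} is solvable in time $\Oh(3^s\cdot sn(n+m))$ for bipartite graphs~\cite{RSV04} (cf.~\cite[Theorem 4.17]{CFK15}) and in time $\Oh(8^s(n+m))$ for interval graphs~\cite{Cao16}. Use these algorithms with $s=k+1$ as the oracle in Theorem~\ref{thm:main}.
\end{proof}

For comparison, the bounds in~\cite{JKW23} have exponential factors $72^k$ and $512^k$, respectively, and give width $5k+5$.

\section{Conclusion}\label{sec:conclusion}

Allowing earlier bags to be revised gives a shorter proof of the theorem of Jansen, de Kroon, and W\l{}odarczyk, with a better approximation factor and cheaper oracle calls. We have not revisited their separate results on $\hh$-elimination distance.

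The algorithm also admits a trade-off. By Lemma~\ref{lem:improve}, if $\hhtw(G)\le k$ then the graph $G-(X\sm X')$ in Case~2 has an $\hh$-deletion set smaller than $X'$. One call with parameter $3k+3$ can therefore replace the search over $Z$, and then $n+1$ calls suffice in total.

For ordinary treewidth, splitting a bag into three parts gives the factor 2~\cite{Korhonen21}. This does not carry over directly, because Lemma~\ref{lem:improve} uses the size $3\ell+1$ to place $2\ell+1$ vertices of $S$ in one leaf. Can $\hh$-treewidth be 2-approximated in time $2^{\Oh(k)}\cdot n^{\Oh(1)}$ with the same kind of oracle?

\end{document}
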